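\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\fP}{{\bf P}}
\newcommand{\fC}{{\bf C}}
\newcommand{\fZ}{{\bf Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ende}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large The twist map as a coordinate projection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\Large\bf Introduction}
\end{center}

A hypersurface whose equation separates into two groups of variables is often
covered by a product. For Fermat varieties this is the inductive structure of
Shioda and Katsura \cite{SK}. For weighted hypersurfaces it is the {\it twist
map} of Hunt and Schimmrigk \cite{HS}, who used it to build Calabi-Yau
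threefolds with fibrations of constant modulus. In this note we show that on a
suitable model of the product, the twist map simply forgets one coordinate.

Let ${\bf w}=(w_1,\ldots,w_n)$ and ${\bf v}=(v_1,\ldots,v_m)$ be weights, and
let $p$ and $q$ be non-zero polynomials which are homogeneous for them, of
degrees $\ell w_0$ and $\ell v_0$. Put
\begin{gather*}
V_1=\{x_0^\ell+p(x)=0\}\subset\fP_{(w_0,{\bf w})},\qquad
V_2=\{y_0^\ell+q(y)=0\}\subset\fP_{(v_0,{\bf v})},\\
X=\{p(z)=q(t)\}\subset\fP_{(v_0{\bf w},\,w_0{\bf v})}.
\end{gather*}
The group $\bmu_\ell$ of $\ell$th roots of unity acts on $V_1\times V_2$,
multiplying $x_0$ and $y_0$ by the same root. The twist map is given by
\begin{equation}\label{twist}
\Phi\bigl((x_0:x),(y_0:y)\bigr)=
\bigl(y_0^{w_1/w_0}x_1:\cdots:y_0^{w_n/w_0}x_n:
x_0^{v_1/v_0}y_1:\cdots:x_0^{v_m/v_0}y_m\bigr).
\end{equation}
Let $V_1^\circ$, $V_2^\circ$, $X^\circ$ be the open subsets where $x_0$, $y_0$,
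$p(z)$, respectively, do not vanish. The central result of \cite{HS}, from which
the three theorems announced there are derived, is the birational assertion in
the following.

\medskip\noindent{\bf Main Theorem:} {\it Let $\gcd(w_0,v_0)=1$. Then $\Phi$ is
a well-defined morphism on $V_1^\circ\times V_2^\circ$ and induces an isomorphism
\[(V_1^\circ\times V_2^\circ)/\bmu_\ell\cong X^\circ .\]
In particular $X$ is birational to $(V_1\times V_2)/\bmu_\ell$. If the weights
are normalized, $\Phi$ has degree $\ell$.}

\medskip
We do not assume quasismoothness. In \cite{HS}, Corollary 3.2, the hypothesis
reads $\gcd(w_0,v_0,\ell)=1$, and in that form the statement is {\it false}.
Goto, Kloosterman and Yui (\cite{GKY}, \S3) noticed that (\ref{twist}) requires
$w_0$ and $v_0$ to be coprime. In section \ref{sgcd} we show that birationality
itself can fail, and we identify the quotient for {\it all} weights.

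The earlier treatments start from the formula for $\Phi$. In \cite{HS} one
discusses the branches of the roots, substitutes into $p-q$, compares dimensions
and checks that $\bmu_\ell$ acts effectively. In \cite{GKY} the roots are removed
with four auxiliary B\'ezout exponents. Artebani, Boissi\`ere and Sarti adopt that
formula and record the birational equivalence without further proof (\cite{ABS},
Proposition 4.2). A complete argument on these lines must show that $\Phi$ is
algebraic, that it maps into $X$, that it is dominant, and that a general fiber is
exactly one orbit. We need none of these verifications, because we start from the
variety
\begin{equation}\label{W}
W=\{u^\ell+p(z)=0,\ \ u^\ell+q(t)=0\}\subset
\fP_{(w_0v_0,\,v_0{\bf w},\,w_0{\bf v})}.
\end{equation}
{\it Setting $u=1$ gives the product, and eliminating $u$ gives $X$.} The proof
in section \ref{sproof} consists of these two observations, and (\ref{twist})
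comes out as a consequence.

We also prove the three applications, keeping the numbering of \cite{HS}. For the
first, divide $n$ variables into $\lambda\ge2$ blocks $x_1,\ldots,x_\lambda$ of
sizes $n_i\geq2$. Let $f_i$ be the sum of the $d$th powers of the variables in the
$i$th block, and let $X_i=\{x_{i,0}^d+f_i=0\}\subset\fP^{n_i}$.

\medskip\noindent{\bf Theorem 1:} {\it Let
$X=\{f_1+\cdots+f_\lambda=0\}\subset\fP^{n-1}$ be the Fermat hypersurface.
\begin{itemize}
\item[{\rm(a)}] The quotient of $X_1\times\cdots\times X_\lambda$ by $\bmu_d$,
acting diagonally on the $x_{i,0}$, is birational to
$Y=\{f_1=\cdots=f_\lambda\}\subset\fP^{n-1}$. For $\lambda=2$ we have $Y\cong X$.
\item[{\rm(b)}] For every $\lambda$, $X$ is birational to
$(X_0\times X_1\times\cdots\times X_\lambda)/\bmu_d^\lambda$. Here
$X_0=\{u_1^d+\cdots+u_\lambda^d=0\}\subset\fP^{\lambda-1}$, and the $i$th copy
of $\bmu_d$ multiplies $u_i$ and $x_{i,0}$.
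\end{itemize}}

Theorem 1 of \cite{HS} says that the quotient in (a) is birational to $X$ for any
$\lambda$. The two dimensions are $n-\lambda$ and $n-2$, so this can hold only for
$\lambda=2$. Parts (a) and (b) say what is true in its place.

\medskip\noindent{\bf Theorem 2:} {\it Some hypersurface of degree $12$ in
$\fP_{(1,1,2,2,6)}$ is birational to a smooth Calabi-Yau threefold carrying three
distinct K3-fibrations of constant modulus.}

\medskip\noindent{\bf Theorem 3:} {\it Each of $960$ and $-960$ is the Euler
number of a smooth Calabi-Yau threefold which resolves the image of a twist map
and has an elliptic fibration of constant modulus.}

\medskip
Theorem 1 is proved in section \ref{sfermat}. The other two are proved in section
\ref{scy}, which is the only place where we use more than the basic properties of
weighted projective spaces. The examples for Theorem 3 are those of \cite{HS}.
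The example given there for Theorem 2 has to be replaced.

\medskip\noindent{\bf Acknowledgements:} Comparing $\{p=q\}$ with a product of
level sets of $p$ and $q$ is a familiar device from the Thom-Sebastiani theorem,
see \cite{O}. Auxiliary cyclic covers are used in a related unweighted situation
by Viehweg and Zuo (\cite{VZ}, \S5). The rescaling which makes $x_0=y_0$ is
implicit in \cite{ABS}, Remark 4.1. The threefold used for Theorem 2 is Borcea's
\cite{Bo}.

\section{Quotients of products as weighted hypersurfaces}

\subsection{Notations}
We work over $\fC$, and varieties may be reducible. For $s\in\fC^*$ we write
$s\cdot x=(s^{w_1}x_1,\ldots,s^{w_n}x_n)$ on $\fC^n$, and similarly $s\cdot y$ on
$\fC^m$ with the weights ${\bf v}$. The weights of a projective space are {\it
normalized} if they remain coprime when any one of them is omitted. We use two
elementary facts (for weighted projective spaces see \cite{D}).
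\begin{itemize}
\item[(A)] Via $x\mapsto(1:x)$, the chart $x_0\ne0$ of $\fP_{(w_0,{\bf w})}$ is
$\fC^n/\bmu_{w_0}$. A subvariety meets this chart in the quotient of the affine
variety obtained by setting $x_0=1$ in its equations.
\item[(B)] If a finite group $H$ acts on a finitely generated graded
$\fC$-algebra $S$, preserving degrees, then $({\rm Proj}\,S)/H={\rm Proj}\,S^H$.
\end{itemize}
The sets $V_1^\circ$, $V_2^\circ$, $X^\circ$ are dense, because $x_0$, $y_0$, $p$
have no factor in common with $x_0^\ell+p$, $y_0^\ell+q$, $p-q$, respectively.

\subsection{The construction}\label{sproof}
Let $\bmu_\ell$ act on the variety $W$ of (\ref{W}) by multiplying $u$, and let
$W^\circ=W\cap\{u\neq0\}$. Define
\[\psi:W^\circ\lra V_1^\circ\times V_2^\circ,\qquad
(u:z:t)\mapsto\bigl((u:z),(u:t)\bigr).\]
Rescaling $(u:z:t)$ by $r$ rescales the two image points by $r^{v_0}$ and
$r^{w_0}$, so $\psi$ is well defined. It visibly commutes with $\bmu_\ell$.

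\medskip\noindent{\bf Proof of the Main Theorem:}
{\it Set $u=1$.} Let $F=\{p=-1\}\subset\fC^n$ and $G=\{q=-1\}\subset\fC^m$. By
(A), $\psi$ is the natural map
\begin{equation}\label{chart}
(F\times G)/\bmu_{w_0v_0}\lra(F\times G)/(\bmu_{w_0}\times\bmu_{v_0}),
\end{equation}
where the first group acts through the homomorphism
$\xi\mapsto(\xi^{v_0},\xi^{w_0})$ to the second. This homomorphism is bijective
since $\gcd(w_0,v_0)=1$. Hence $\psi$ is an isomorphism.

{\it Eliminate $u$.} Let $R=\fC[z,t]/(p-q)$ be the graded ring of $X$. That of $W$
is
\[R[u]/(u^\ell+p)=R\oplus Ru\oplus\cdots\oplus Ru^{\ell-1},\]
and its ring of $\bmu_\ell$-invariants is $R$. By (B), the projection
$\pi(u:z:t)=(z:t)$ is the quotient map $W\to W/\bmu_\ell=X$. Since $u^\ell=-p(z)$
we have $\pi^{-1}(X^\circ)=W^\circ$, and so
\[(V_1^\circ\times V_2^\circ)/\bmu_\ell\cong W^\circ/\bmu_\ell=X^\circ .\]

It remains to read off the formula and the degree. Rescale $(x_0:x)$ by any
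$w_0$th root of $y_0$, and $(y_0:y)$ by any $v_0$th root of $x_0$. Both points
then have first coordinate $u=x_0y_0$, so $\pi\circ\psi^{-1}$ is (\ref{twist}).
For normalized weights, $s\cdot x=x$ forces $s=1$ when all $x_i\ne0$. Thus
$\bmu_\ell$ acts freely on the dense subset $x_0x_1\cdots x_n\neq0$ of $V_1$, and
$\Phi$ has degree $\ell$. \ende

\begin{corollary}\label{cfiber}
Let $\gcd(w_0,v_0)=1$ and let the weights be normalized. Every resolution of $X$
is a smooth birational model of $(V_1\times V_2)/\bmu_\ell$. The general fiber of
the projection $X^\circ\to\fP_{({\bf w})}$, $(z:t)\mapsto(z)$, is isomorphic to
$V_2^\circ$.
\end{corollary}
{\bf Proof:} The first assertion is immediate. By (B) we have
$V_1/\bmu_\ell=\fP_{({\bf w})}$, so the projection is the map
$(V_1^\circ\times V_2^\circ)/\bmu_\ell\to V_1/\bmu_\ell$. Its fiber over a free
orbit in $V_1^\circ$ is $V_2^\circ$. \ende

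\subsection{Arbitrary weights}\label{sgcd}
Now let $g=\gcd(w_0,v_0)$ be arbitrary. The homomorphism
$\bmu_{w_0v_0}\to\bmu_{w_0}\times\bmu_{v_0}$ has kernel $\bmu_g$, so its cokernel
$\Gamma$ has order $g$. Let $(\alpha,\beta)\in\bmu_{w_0}\times\bmu_{v_0}$ act on
$W$ and $X$ by $(z,t)\mapsto(\alpha\cdot z,\beta\cdot t)$, fixing $u$. The image
of $\bmu_{w_0v_0}$ acts by rescalings, so this is an action of $\Gamma$. It
commutes with $\bmu_\ell$.

\begin{corollary}
For all weights, $(V_1^\circ\times V_2^\circ)/\bmu_\ell\cong X^\circ/\Gamma$.
\end{corollary}
{\bf Proof:} By (\ref{chart}), $\psi$ is the quotient by $\Gamma$. The equality
$W^\circ/\bmu_\ell=X^\circ$ did not use coprimality. So both sides are
$W^\circ/(\Gamma\times\bmu_\ell)$. \ende

\noindent{\bf Remark:} One cannot drop $\Gamma$, even if $\gcd(w_0,v_0,\ell)=1$.
Take for both $V_1$ and $V_2$ the genus four curve
$C=\{x_0^3+x_1^6+x_2^6=0\}\subset\fP_{(2,1,1)}$, so that $\ell=3$. Then $X$ is a
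smooth sextic in $\fP_{(2,2,2,2)}=\fP^3$, with $p_g=10$. In the chart $x_2=1$, a
basis of holomorphic forms on $C$ consists of $dx_1/x_0$ and $x_1^j\,dx_1/x_0^2$
for $j=0,1,2$. The $\bmu_3$-invariant two-forms on $C\times C$ therefore span a
space of dimension $1\cdot3+3\cdot1=6$. Hence $X$ is not birational to
$(C\times C)/\bmu_3$.

\subsection{Fermat hypersurfaces}\label{sfermat}
When all weights are one, the groups in (\ref{chart}) disappear.

\medskip\noindent{\bf Proof of Theorem 1:} Put
$X_i^\circ=X_i\cap\{x_{i,0}\ne0\}$.

(a) Let $W=\{u^d+f_1=\cdots=u^d+f_\lambda=0\}\subset\fP^n$, with $\bmu_d$ acting
on $u$. Setting $u=1$ identifies $W\cap\{u\neq0\}$ equivariantly with
$\prod X_i^\circ$. Eliminating $u$ gives $W/\bmu_d=Y$ as before. Hence
$(\prod X_i^\circ)/\bmu_d\cong Y\cap\{f_1\ne0\}$. This set is dense in $Y$: each
component of $Y$ has dimension at least $n-\lambda$, whereas
$\{f_1=\cdots=f_\lambda=0\}$ has dimension $n-\lambda-1$. For $\lambda=2$,
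multiplying the second block by a $d$th root of $-1$ takes $Y$ to $X$.

(b) Use one new variable for each block:
\[W=\Bigl\{u_1^d+f_1=\cdots=u_\lambda^d+f_\lambda=0,\ \ \sum u_i^d=0\Bigr\}
\subset\fP^{\lambda+n-1}.\]
On the set $u_1\cdots u_\lambda\ne0$, the equivariant map
$(u:x)\mapsto((u),(u_1:x_1),\ldots,(u_\lambda:x_\lambda))$ is an isomorphism onto
$(X_0\cap\{u_1\cdots u_\lambda\neq0\})\times\prod X_i^\circ$. Its inverse sends
$((u),(1:x_1),\ldots,(1:x_\lambda))$ to $(u:u_1x_1:\cdots:u_\lambda x_\lambda)$.
The ring of $W$ is free over that of $X$ on the monomials $\prod u_i^{e_i}$ with
$0\le e_i<d$, so $W/\bmu_d^\lambda=X$. Our open set is the preimage of the dense
subset $f_1\cdots f_\lambda\ne0$ of $X$. \ende

\section{Calabi-Yau threefolds}\label{scy}
A fibration has {\it constant modulus} if its general fibers are isomorphic to one
another. We quote two general results.
\begin{itemize}
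\item[(I)] A projective threefold with Gorenstein quotient singularities has a
projective crepant resolution (\cite{BKR}, Theorem 1.2, for global quotients, and
\cite{CT} in general).
\item[(II)] Let $X\subset\fP_{(k_1,\ldots,k_5)}$ be a quasismooth hypersurface of
degree $d=\sum k_i$, with normalized weights. Then $X$ has Gorenstein quotient
singularities, and its projective crepant resolutions are Calabi-Yau threefolds
of Euler number
\[\chi=\frac1d\sum_{r,s=0}^{d-1}\ \prod_{i:\ d\,\mid\,rk_i,\ d\,\mid\,sk_i}
\Bigl(1-\frac d{k_i}\Bigr).\]
This is Vafa's formula (\cite{V}, \cite{R}; see also \cite{BS}, \S1).
\end{itemize}

\subsection{K3-fibrations}
{\bf Proof of Theorem 2:} Let $E$ be the elliptic curve $\eta^2=s^3-s$, and let
$H\subset\{\pm1\}^3$ be the subgroup of triples with product $1$. It acts on
$E^3$, preserving the holomorphic three-form but no non-zero holomorphic one- or
two-form. By (I), $E^3/H$ has a projective crepant resolution $Z$, and $Z$ is
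Calabi-Yau.

The coordinates $s_1,s_2,s_3$ on the three factors give morphisms
$Z\to E/\{\pm1\}=\fP^1$. These are distinct fibrations, since the $s_i$ are
algebraically independent. A general fiber of each is smooth and birational to
$(E\times E)/\{\pm1\}$, and has trivial canonical bundle by adjunction. It is
therefore the Kummer surface of $E\times E$.

The function field of $Z$ is $\fC(s_1,s_2,s_3,\theta)$, where
$\theta=\eta_1\eta_2\eta_3$ satisfies $\theta^2=\prod(s_i^3-s_i)$. Consider the
hypersurface of degree $12$
\[y^2=(x_1^2-x_2^2)(z_1^2-x_1^2x_2^2)(z_2^2-z_1^2)\,z_2\]
in $\fP_{(1,1,2,2,6)}$, with coordinates $(x_1:x_2:z_1:z_2:y)$. In the chart
$x_2=1$, the birational substitution
\[x_1=s_1,\qquad z_1=s_1s_2,\qquad z_2=s_1s_2s_3,\qquad y=s_1^2s_2\,\theta\]
turns its equation into $s_1^4s_2^2\,\theta^2=s_1^4s_2^2\prod(s_i^3-s_i)$. So the
hypersurface is birational to $Z$. \ende

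\noindent{\bf Remark:} This hypersurface is not quasismooth. The example proposed
in \cite{HS} is the Fermat hypersurface, and one of the two fibrations claimed for
it comes from $(w_0,v_0)=(2,4)$, where $\Gamma\neq1$. In fact its Calabi-Yau
resolution has only one K3-fibration. Its second cohomology is spanned by classes
$M$ and $L$ with $M^2L=2$ and $ML^2=L^3=0$, see \cite{C}. A fiber
$D=\alpha M+\beta L$ of a morphism onto a curve satisfies $0=D^2L=2\alpha^2$, so it
is a multiple of $L$.

\subsection{Elliptic fibrations}
{\bf Proof of Theorem 3:} Let $\ell=6$, and let $V_2$ be the elliptic curve
$\{y_0^6+y_1^3+y_2^2=0\}\subset\fP_{(1,2,3)}$. For $V_1$ take one of the following.
\[\begin{array}{|c|c|c|c|}\hline
(w_0,w_1,w_2,w_3)&p&(k_1,\ldots,k_5)&d\\ \hline\hline
(14,1,1,12)&z_1^{84}+z_2^{84}+z_3^7&(1,1,12,28,42)&84\\ \hline
(581,41,42,498)&z_1^{84}z_2+z_2^{83}+z_3^7&(41,42,498,1162,1743)&3486\\ \hline
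\end{array}\]
Since $v_0=1$, the Main Theorem applies to $X=\{p(z)=t_1^3+t_2^2\}$, whose weights
and degree are in the last two columns. In both cases $w_1+w_2+w_3=w_0$ and the
only critical point of $p$ is $0$. So $X$ satisfies the hypotheses of (II).

The projection from $X$ to $\fP_{({\bf w})}$ is undefined only at the point
$P=(0:0:0:-1:1)$. In the chart $t_2=1$, the $z_i$ are local coordinates above $P$
and the stabilizer is $\bmu_{w_0}$. Thus near $P$ the threefold is
$\fC^3/\bmu_{w_0}$, the toric variety of the positive octant in the lattice
$N=\fZ^3+\fZ e$, where $e={\bf w}/w_0$. Let $X'\to X$ be the weighted blow-up of
$P$ given by subdividing the octant at $e$. The coordinates of $e$ add up to $1$,
so $X'\to X$ is crepant and $X'$ has Gorenstein quotient singularities. The map
$N\to N/\fZ e$ takes the three new cones onto the maximal cones of the fan of
$\fP_{({\bf w})}$, so the projection is a morphism on $X'$.

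By (I) there is a projective crepant resolution $\widetilde X$ of $X'$, hence of
$X$. The general fiber of $\widetilde X\to\fP_{({\bf w})}$ is a smooth curve. It
is birational to $V_2$ by Corollary \ref{cfiber}, and so isomorphic to $V_2$.

To find the Euler number, collect in (II) the pairs $(r,s)$ of order $k$ in
$(\fZ/d\fZ)^2$. There are $J_k=k^2\prod(1-\rho^{-2})$ of them, where $\rho$ runs
over the primes dividing $k$. Therefore
\[d\chi=\sum_{k\mid d}J_k\Pi_k,\qquad \Pi_k=\prod_{i:\ k\mid k_i}(1-d/k_i).\]
For $d=84$ the terms are
\[\begin{array}{c|rrrrrrrrrrrr}
k&1&2&3&4&6&7&12&14&21&28&42&84\\ \hline
J_k&1&3&8&12&24&48&96&144&384&576&1152&4608\\
\Pi_k&-82668&-12&6&12&6&2&-6&2&-1&-2&-1&1
\end{array}\]
and $84\chi=-80640$, so $\chi=-960$. For $d=3486=42\cdot83$ the divisors are $k$
and $83k$ with $k\mid42$, and $J_{83k}=6888J_k$. The terms are
\[\begin{array}{c|rrrrrrrr}
k&1&2&3&6&7&14&21&42\\ \hline
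J_k&1&3&8&24&48&144&384&1152\\
\Pi_k&-82680&-984&-492&492&-164&164&82&-82\\
\Pi_{83k}&-12&12&6&-6&2&-2&-1&1
\end{array}\]
and $3486\chi=-124992+6888\cdot504=3346560$, so $\chi=960$. \ende

\end{document}
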